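# An Entire Determinant with Exactly the Semiclassical Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasiclassical zeta function of Cvitanović, Vattay and Wirzba is an entire function designed to contain the spectrum of the Gutzwiller–Voros semiclassical zeta function. We determine the exact relation between the two spectra, in the whole complex plane, for a generic planar repeller made of three or more analytic convex obstacles. The inclusion runs the other way: every quasiclassical zero is a semiclassical zero, and infinitely many semiclassical zeros are missed. One further factor gives an entire Fredholm determinant whose zeros are exactly the semiclassical ones. We also identify all poles of the semiclassical zeta function, and all stability weights that give an entire zeta function. No choice of weight removes any of the "extraneous" eigenvalues. These statements follow from the absence of common or multiple zeros in the family of quasiclassical determinants.

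## Introduction

A chaotic scatterer is quantized semiclassically by summing over its periodic orbits, and its resonances are read off from the zeros of the Gutzwiller–Voros zeta function $Z_{\rm sc}$. The sum converges only in a half-plane, and Eckhardt and Russberg (1993) found numerically that its continuation runs into poles. Cvitanović and Vattay (1993) proposed a cure, which Cvitanović, Vattay and Wirzba (1996, hereafter CVW) derived from wave mechanics: transport the curvature of the wavefront together with the ray. The evolution becomes multiplicative, and its Fredholm determinant $Z_{\rm qc}$ is entire. It is the first of a family of entire functions $F_0=Z_{\rm qc},F_1,F_2,\dots$, and

$$Z_{\rm sc}=\frac{F_0F_3}{F_1F_2}.\tag{1}$$

CVW concluded that the spectrum of $Z_{\rm qc}$ contains that of $Z_{\rm sc}$, at the price of extraneous eigenvalues. They left open whether these could be filtered out, or a better operator found.

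A ratio says little about its zeros until one knows what cancels. For two obstacles, and for the Selberg zeta function, the whole denominator of (1) cancels. Later work established the meromorphic continuation of $Z_{\rm sc}$ for smooth contact Anosov flows (Faure and Tsujii 2017) and for smooth open billiards (Chaubet and Petkov 2022). The first paper also locates a band of zeros, and the second shows that $Z_{\rm sc}'/Z_{\rm sc}$ is not entire for analytic obstacles. Both rest on alternating products of determinants, and neither determines the cancellations throughout the plane.

We prove that for a generic repeller nothing cancels. The main consequence is that the entire function

$$Z_*(k)=F_0F_3=\exp\Big\{-\sum_p\sum_{r\ge1}\frac{t_p^r}{r}\,\frac{1-\Lambda_p^{-r}+\Lambda_p^{-2r}}{(1-\Lambda_p^{-r})^3}\Big\}\tag{2}$$

has *exactly* the zeros of $Z_{\rm sc}$. Here $t_p$ is the semiclassical weight of the prime cycle $p$, and $\Lambda_p$ is its stability.

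The proof shrinks the obstacles. A persistent multiple zero is followed into this limit, where the determinants reduce to finite matrices whose degeneracies can be lifted by hand. Several tools are borrowed. The operators are of the type introduced by Rugh (1992) and Fried (1995). Limits of small or widely separated scatterers were used for leading zeros by Ikawa (1990) and Weich (2015). Christiansen (2005) used plurisubharmonic functions to prove generic properties of resonances. Generic simplicity is known for other spectra, such as scattering resonances (Klopp and Zworski 1995) and resonances of expanding maps (Jézéquel 2026). Here we must also separate the spectra of different operators built on the same orbits, varying only the shapes of the obstacles.

Sect. 1 states the results and Sect. 2 constructs the operators. Sect. 3 treats small obstacles, Sect. 4 excludes multiple zeros, and Sect. 5 draws the consequences. The appendices contain the trace calculation and the finite-dimensional algebra.

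## 1 Repellers and Their Zeta Functions

Describe $N\ge3$ convex obstacles in the plane by their support functions $h_j$. Fix a strip around the real axis. We let $h_j$ range over the Banach space of $2\pi$-periodic functions that are bounded and holomorphic in the strip and real on the axis.

A *repeller* is a configuration in which the radii of curvature $h_j+h_j''$ are positive and no obstacle meets the convex hull of two others. Repellers form an open set. A property is *generic* if it holds on a dense countable intersection of open subsets.

We use the following standard facts (Morita 1991; Chaubet and Petkov 2022). The trapped set of the billiard map is compact, uniformly hyperbolic and free of grazing rays. It is coded homeomorphically by the sequences of obstacles without immediate repetition.

A prime cycle $p$ has $n_p$ bounces, length $L_p$, and expanding eigenvalue $\Lambda_p$ of sign $(-1)^{n_p}$. With Dirichlet boundary conditions and wave number $k$, its weight is $t_p=(-1)^{n_p}e^{ikL_p}/|\Lambda_p|^{1/2}$. For a function $\Omega$ holomorphic in the unit disc and for large ${\rm Im}\,k$, put

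$$Z[\Omega](k)=\exp\Big\{-\sum_p\sum_{r\ge1}\frac{t_p^r}{r}\,\Omega(\Lambda_p^{-r})\Big\}.$$

The functions of CVW are

$$Z_{\rm sc}=Z\Big[\frac1{1-x}\Big],\qquad F_n=Z\Big[\frac{x^n}{(1-x)^2(1-x^2)}\Big],$$

and (1) expresses the identity $(1-x)(1-x^2)=1-x-x^2+x^3$.

**Theorem 1.** *For a generic repeller, each of the entire functions $F_0,F_1,F_2,\dots$ has infinitely many zeros, all of them simple, and no two of these functions share a zero.*

**Theorem 2.** *For a generic repeller the following hold.*

*(a) The zeros of $Z_{\rm sc}$ are exactly those of $Z_*$, and its poles are exactly the zeros of $F_1F_2$. Both sets are infinite, and all zeros and poles are simple.*

*(b) Every zero of $Z_{\rm qc}$ is a zero of $Z_{\rm sc}$. Infinitely many zeros of $Z_{\rm sc}$ are not zeros of $Z_{\rm qc}$.*

*(c) Write $(1-x)^2(1-x^2)\Omega(x)=\sum a_nx^n$. Then $Z[\Omega]$ continues meromorphically to the plane if and only if all $a_n$ are integers. In that case it has order $a_n$ at each zero of $F_n$, and no other zeros or poles. In particular, it is entire if and only if all $a_n$ are nonnegative integers.*

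## 2 Evolution Operators

Write one step $(u,v)\mapsto(u',v')$ of the billiard map in cross form,

$$v=f(u,v'),\qquad u'=g(u,v').$$

Subscripts $1,2$ on functions denote partial derivatives. The wavefront curvature is represented by the slope $m=du/dv$. The inverse stretching factor $\chi=dv/dv'$ and the new slope are

$$\chi=\frac{f_2}{1-mf_1},\qquad m'=g_2+mg_1\chi .\tag{3}$$

Suppose that a finite graph is given, with one chart per vertex and one cross map per arrow. Suppose also that $f,g,m'$ are holomorphic near a closed polydisc in $(u,v',m)$, with values inside the corresponding open discs. Given a holomorphic weight $\Xi$, assign to each arrow the operator

$$(T\varphi)(u,v,m)=\oint\frac{dv'}{2\pi i}\,\frac{f_2\,\Xi}{v-f}\,\varphi(g,v',m').\tag{4}$$

In the basis $u^av^{-b-1}m^c$, with $a,b,c\ge0$, its matrix is

$$T_{abc,a'b'c'}=[u^av'^{\,b'}m^c]\;f^b\,g^{a'}m'^{\,c'}f_2\,\Xi ,\tag{5}$$

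where the bracket extracts a Taylor coefficient. With the radii scaled to one, Cauchy's inequalities bound (5) by $C\sup|\Xi|\,\vartheta^{a+b+c+a'+b'+c'}$ for some $\vartheta<1$. Hence $T$ is of trace class.

By Appendix A, a closed path of $l$ arrows contributes

$$\frac{\Lambda^{-1}\prod\Xi}{(1-\Lambda^{-1})^2(1-\Lambda^{-2})}\tag{6}$$

to ${\rm tr}\,T^l$. Here $\Lambda$ is the expanding eigenvalue of its periodic orbit, and $\prod\chi=\Lambda^{-1}$ along the orbit. Let $T_n$ be the operator with $\Xi=|\chi|^{-1/2}\chi^ne^{ik\tau}$, where $\tau$ is the flight length and $|\chi|$ is the branch $\pm\chi$ that is positive at real points. Then

$$F_n=\det(1-T_n),\qquad Z_*=\det(1-T_0\oplus T_3).$$

**Lemma 1.** *For every repeller, $F_n$ is entire of order at most four and has infinitely many zeros. It extends holomorphically to nearby complex $h_j$, and there $F_n\to1$ as $k\to i\infty$.*

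*Proof.* Take as vertices the admissible symbol words of a fixed large length, with arrows for overlaps. Centre each chart at a trapped point of its cylinder, with axes along the stable and unstable directions, normalized in an adapted metric.

On a bidisc of radius $2r$, the cross maps are $f=a_1v'+O(r^2)+o(1)$ and $g=a_2u+O(r^2)+o(1)$. Here $|a_1|,|a_2|$ are uniformly less than one, and $o(1)\to0$ as the words grow. Choose $r$ small and then the words long. The hypotheses above hold on $|u|,|v'|\le r$, $|m|\le1$, and closed paths correspond bijectively to periodic points. The inclusions, and a positive lower bound for ${\rm Re}\,\tau$, persist under small complex changes of the $h_j$. This gives the holomorphic extension and the limit.

Hadamard's inequality for the principal minors gives

$$|F_n|\le\prod(1+Ce^{C|k|}\vartheta^{a+b+c})\le e^{C'(1+|k|)^4}.$$

If $F_n$ had finitely many zeros, $F_n'/F_n$ would therefore be rational. But the shortest cycles have two bounces and contribute with one sign, so $F_n'/F_n$ is nonzero and exponentially small as $k\to i\infty$. No rational function behaves in this way. ∎

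## 3 The Limit of Small Obstacles

### 3.1 Separating the Flights from the Bounces

Choose a point $c_j$ inside each obstacle and measure $h_j$ from it. Shrink the obstacles about these points by a factor $0<\epsilon\le1$. The result is again a repeller.

For a flight $e=(i,j)$ put $R_e=|c_j-c_i|$ and $\lambda_e=-\epsilon/R_e$. These depend only on the unordered pair, which we call a *bond*. Let $x$ be the angle from $c_j-c_i$ to the ray. Let $\epsilon y$ and $-\epsilon y^*$ be the leftward displacements of the ray from $c_i$ and from $c_j$. Then $\sin x=\lambda_e(y+y^*)$.

Consider a bounce from $e=(i,j)$ to $e'=(j,i')$. Write the directions from $c_j$ to $c_i$ and $c_{i'}$ as $\psi-\phi$ and $\psi+\phi$, with $|\phi|<\pi/2$. The generating function of the bounce (Bialy and Mironov 2017) is

$$W(x,x')=2\cos\Big(\phi+\frac{x'-x}2\Big)\,h_j\Big(\psi+\frac{x+x'}2\Big).$$

This is the homogeneous extension of $h_j$, evaluated on the change of unit velocity. The gradient of that extension is the reflection point of the unscaled obstacle. Hence $y^*=W_1$ and $y'=W_2$, and a cycle has length $\sum(R_e\cos x-\epsilon W)$.

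Put $u=\lambda_ey$ and $v=\lambda_{e'}y^{*\prime}$. Then $y^*=f$ and $y'=g$, where

$$f=W_1(x,x'),\quad g=W_2(x,x'),\quad \sin x=u+\lambda_ef,\quad\sin x'=v+\lambda_{e'}g .$$

By the implicit function theorem, $f$ and $g$ are holomorphic near $(u,v,\epsilon)=0$. At that point $f_2=\frac12(h_j+h_j'')(\psi)\cos\phi>0$. With $Q(u)=1-\sqrt{1-u^2}$, the length of a cycle is $\sum(R_{e'}+\epsilon\sigma)$, where

$$\sigma=-W+\frac{Q(u+\lambda_ef)-Q(u)}{\lambda_e}+\frac{Q(\lambda_{e'}g)}{\lambda_{e'}} .$$

This is also holomorphic, and it equals $-W+Q'(u)f$ at $\epsilon=0$.

In the coordinates $(u,y^*)$ the cross map is $y^*=f(u,\lambda_{e'}y^{*\prime})$, $u'=\lambda_{e'}g(u,\lambda_{e'}y^{*\prime})$. For small $r$, and then small $\epsilon$, it satisfies the hypotheses of Sect. 2 on $|u|,|m|\le r$, $|y^*|\le1/r$. These discs contain the trapped rays.

Fix $n_0$ and treat all $n\le n_0$ together. Give the index $\alpha=(n,e,a,b,c)$ the *level*

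$$\ell(\alpha)=n+a+b+2c .$$

Extracting the powers of $\lambda_{e'}$ from (5) gives $F_0\cdots F_{n_0}=\det(1-AD)$. The matrix $D$ is diagonal, with $D_\alpha=\zeta_e\lambda_e^{\ell(\alpha)}$. The matrix $A$ is diagonal in $n$, and its entries for the bounce $e\to e'$ are

$$A_{\alpha\alpha'}(\kappa,\epsilon)=[u^av^{b'}m^c]\;f^bg^{a'}m'^{\,c'}f_2\,\chi^{n-1/2}e^{\kappa\sigma}.\tag{7}$$

Here $\chi,m'$ are formed from $f(u,v),g(u,v)$ by (3), and

$$s=ik,\qquad\kappa=s\epsilon,\qquad\zeta_e=-\sqrt{\epsilon/R_e}\;e^{sR_e}.\tag{8}$$

### 3.2 Reduction to Finite Matrices

Now regard $\kappa$, $\epsilon$ and the $\zeta_e$, one per bond, as independent complex variables. The entries (7) are bounded by $e^{C|\kappa|}C^{1+\ell(\alpha)+\ell(\alpha')}$. By Hadamard's inequality, the principal minor on a finite index set $I$ obeys $|\det A_I|\le\prod_{\alpha\in I}e^{C|\kappa|}C_1^{1+\ell(\alpha)}$. Hence

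$$G(\zeta,\kappa,\epsilon)=\det(1-AD)=\sum_I(-1)^{|I|}\det A_I\prod_{\alpha\in I}D_\alpha\tag{9}$$

is entire in $(\zeta,\kappa)$ and holomorphic for $|\epsilon|<\epsilon_0$. We take $C\epsilon_0<\min R_e$. The same bound gives $c_0>0$ such that

$$G=0\quad\Longrightarrow\quad e^{C|\kappa|}\max_e|\zeta_e|\ge c_0 .\tag{10}$$

A *cutoff* $\mathbf l$ assigns an integer $l_e\ge-1$ to each bond. Let $A_{\mathbf l}$ be the finite submatrix with $\ell(\alpha)\le l_e$, and put

$$\xi_e=\frac1{\zeta_e\lambda_e^{l_e}},\qquad\eta_e=\zeta_e\lambda_e^{l_e+1},\qquad\text{so that }\ \xi_e\eta_e=\lambda_e .$$

Divide (9) by the product of the $D_\alpha$ with $\ell\le l_e$. The quotient involves only $D_\alpha^{-1}=\xi_e\lambda_e^{l_e-\ell}$ for $\ell\le l_e$, and $D_\alpha=\eta_e\lambda_e^{\ell-l_e-1}$ for $\ell>l_e$. It defines a function $\Delta_{\mathbf l}(\xi,\eta,\kappa,\epsilon)$, entire in its first three arguments and holomorphic for $|\epsilon|<\epsilon_0$, with

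$$\Delta_{\mathbf l}(\xi,0,\kappa,0)=\det\big(\mathsf X-A_{\mathbf l}(\kappa,0)\big).\tag{11}$$

The diagonal matrix $\mathsf X$ has entries $\xi_e$ on the top levels $\ell=l_e$, and zeros below.

We choose the $c_j$ in *general position*: the bond lengths are linearly independent over $\mathbb Q$, and at each obstacle the angles $\psi$ belonging to different unordered pairs $\{i,i'\}$ are distinct. Such choices are dense. No linear relation among the lengths holds identically, since $|c_i-c_j|$ alone is singular at $c_i=c_j$. The directions seen from $c_j$ can be varied independently.

**Lemma 2.** *For generic $h_j$ the following hold for every $n_0$.*

*(H1) $\det A_{\mathbf l}(0,0)\ne0$ for every cutoff.*

*(H2) For every constant cutoff $l_e=l\ge0$, the polynomial $\mu\mapsto\Delta_l(\mu\xi,0,\kappa,0)$ has only simple roots, for all $(\xi,\kappa)$ outside a proper analytic subset.*

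The proof is in Appendix B.

## 4 Absence of Multiple Zeros

Assume general position, (H1) and (H2). We shall show that $\mathcal F=F_0\cdots F_{n_0}$ has only simple zeros for all but countably many $\epsilon\in(0,1]$. The difficulty is that a multiple zero might run off to infinity as the obstacles shrink, and so escape every finite matrix.

### 4.1 A Minimum Principle

Let $\mathcal C$ be an analytic curve in an open subset of $\mathbb C^2$. A pluriharmonic function on a compact subset of $\mathcal C$ attains its minimum on the relative boundary. Otherwise the set of minima would be open in $\mathcal C$ and compact, and $\mathbb C^2$ contains no compact curves.

Write $t=-\log|\epsilon|$, and let $\mathcal C$ be a nonempty closed curve lying over a punctured disc in $\epsilon$ or in $\sqrt\epsilon$. Let $\varphi\ge0$ be pluriharmonic near $\mathcal C$ and tend to infinity with the fibre coordinate. Then there is a constant $B$ such that

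$$\text{for every large }T,\ \ \mathcal C\text{ has a point with }t=T\text{ and }\varphi\le BT.\tag{12}$$

To see this, take $P\in\mathcal C$ and $0<t_0<t(P)$, with the circle $t=t_0$ inside the disc. Choose $B$ so large that $\varphi(P)-Bt(P)<-Bt_0$. The minimum of $\varphi-Bt$ over $t_0\le t\le T$ exists, is negative, and cannot lie on $t=t_0$. It is therefore attained on $t=T$.

### 4.2 Independent Variables

Under (8), differentiation in $s$ becomes the vector field $\mathcal V=\sum R_e\zeta_e\partial_{\zeta_e}+\epsilon\,\partial_\kappa$.

**Lemma 3.** *The set $G=\mathcal VG=0$ contains no hypersurface.*

*Proof.* Let $X$ be an irreducible hypersurface in this set. If $\mathcal V$ were tangent to $X$, then $G$ would vanish along a whole orbit $(\zeta_ee^{sR_e},\kappa+s\epsilon,\epsilon)$. This contradicts (10) as $s\to-\infty$. Hence $dG=0$ on $X$. For the same reason, the radial field $\sum\zeta_e\partial_{\zeta_e}$ is transverse to $X$ somewhere.

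It follows that, for an open set of $(\nu,\kappa)$, the function $(z,\epsilon)\mapsto G(z\nu,\kappa,\epsilon)$ has a curve of zeros that are multiple in $z$. Fix $(\nu,\kappa)$ in this set, avoiding countably many proper analytic subsets, so that all $\nu_e\ne0$ and the following hold for every $l$:

- $\det A_l(\kappa,0)\neq0$;
- the polynomial in (H2) has simple roots when $\xi_e=(-R_e)^l/\nu_e$.

By (10), $|z|$ is bounded below on the curve. Apply (12) to $\log|z|$ plus a constant. We obtain multiple zeros with $\epsilon\to0$ and $|z|\le C|\epsilon|^{-B}$.

Pass to a subsequence along which every $|z\epsilon^l|$ converges in $[0,\infty]$, and let $l\ge0$ be the largest integer with nonzero limit. Along a further subsequence, $\mu=1/(z\epsilon^l)$ tends to a finite $\mu_0$, while $\eta\to0$. By (11), $\mu_0$ is a root of the polynomial in (H2). It is nonzero because $\det A_l\ne0$. Near $\mu_0$ the functions $\Delta_l$, with $\eta_e=\lambda_e/\xi_e$, converge to this polynomial together with their $\mu$-derivatives. So $\mu_0$ is a multiple root, a contradiction. ∎

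### 4.3 Following a Multiple Zero to Small Obstacles

By Lemma 1 and (8), $\mathcal F$ is holomorphic on $\mathbb C\times U$. Here $U$ is a connected open set in the $\sqrt\epsilon$-plane containing $(0,1]$ and a punctured disc about the origin. No fibre is identically zero.

Suppose that $\mathcal F$ has a multiple zero for uncountably many $\epsilon$. The analytic set $\mathcal F=\partial_s\mathcal F=0$ has at most countably many isolated points, so the union $\mathcal C$ of its curve components is nonempty.

The projection of $\mathcal C$ is dense in $U$, by a classical argument of Hartogs type (compare Tsuji 1944). Near any parameter value, choose $s_*$ with $\mathcal F(s_*,\epsilon)\ne0$, and consider

$$\max\{-\log|s-s_*|:(s,\epsilon)\in\mathcal C\},$$

taken to be $-\infty$ on empty fibres. This function of $\epsilon$ is upper semicontinuous. It is subharmonic, because at a point where it is finite it is touched from below by the harmonic average over the local sheets of $\mathcal C$. If it equals $-\infty$ on an open set, it does so throughout the connected neighbourhood. The interior of the set of empty fibres is thus open and closed in $U$, and so it is empty.

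We may therefore restrict $\mathcal C$ to a small punctured disc. There (8) and (10) give

$$\max_e(R_e\,{\rm Re}\,s)+C|\epsilon s|\ge t/2-C' .$$

For large $t$ this forces $|\arg s|<2\pi/3$, so that ${\rm Re}\sqrt s\ge\frac12|s|^{1/2}$. Where $|s|\le e^t$ it also forces ${\rm Re}\,s\ge c_1t$, with $c_1>0$.

Applying (12) to ${\rm Re}\sqrt s$ gives points with $|s|=O(t^2)$ for every large $t$. To improve this, take $t_0$ large and $B=t_0^3$. Consider $\varphi={\rm Re}\,s+{\rm Re}\sqrt s\ge0$ on the part of $\mathcal C$ where $t_0\le t\le T$ and $|s|\le e^t$.

- At the point just found with $t=t_0+1$, we have $\varphi-Bt<-Bt_0$.
- On $t=t_0$, we have $\varphi-Bt\ge-Bt_0$.
- On $|s|=e^t$, we have $\varphi-Bt\ge\frac12e^{t/2}-t^4>0$.

The minimum is thus attained on $t=T$. We obtain a sequence of multiple zeros with

$$t\to\infty,\qquad c_1t\le{\rm Re}\,s\le Bt,\qquad|s|=O(t^2).\tag{13}$$

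In particular $\kappa\to0$.

### 4.4 Excluding the Limit

Pass to a subsequence of (13) along which ${\rm Re}\,s/t\to\rho>0$ and every $|\zeta_e\lambda_e^l|$ converges in $[0,\infty]$. Let $l_e\ge-1$ be the largest $l$ with nonzero limit. We may assume that $\xi$ converges, while $\eta\to0$. By (8),

$$|\xi_e|=|\epsilon|^{\omega_e+o(1)},\qquad|\eta_e|=|\epsilon|^{1-\omega_e+o(1)},\qquad\omega_e=\rho R_e-\tfrac12-l_e\in[0,1].$$

Since $\Delta_{\mathbf l}=0$ along the sequence, (11) and (H1) show that some component $\xi_*$ has a nonzero limit $\xi_*^0$. For this bond $\rho R_*=l_*+\frac12$. By general position, the remaining $\omega_e$ and the number $1$ are linearly independent over $\mathbb Q$. In particular these $\omega_e$ lie in $(0,1)$.

Substitute $\eta_*=\lambda_*/\xi_*$. Denote by $\mathbf x$ the variables $\kappa$, $\epsilon$ and the remaining $\xi_e,\eta_e$, all of which tend to zero. At $\mathbf x=0$, the function $\Delta_{\mathbf l}$ is a polynomial in $\xi_*$, nonzero by (H1). By Weierstrass preparation, the product

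$$\mathcal R(\mathbf x)=\prod\mathcal V\Delta_{\mathbf l}$$

over the roots $\xi_*$ near $\xi_*^0$ is holomorphic near $\mathbf x=0$. Here $\mathcal V$ acts by $\mathcal V\xi_e=-R_e\xi_e$, $\mathcal V\eta_e=R_e\eta_e$ and $\mathcal V\kappa=\epsilon$. Our zeros are multiple, so $\mathcal R$ vanishes along the sequence.

In the Taylor series of $\mathcal R$, replace each product $\xi_e\eta_e$ by $-\epsilon/R_e$. The reduced series converges near zero. It is not identically zero, for otherwise $G=\mathcal VG=0$ would contain a hypersurface, contrary to Lemma 3.

Give $\xi_e,\eta_e,\kappa,\epsilon$ the weights $\omega_e,1-\omega_e,1,1$. By the rational independence, reduced monomials of equal weight have the same factor in $(\xi,\eta)$. The part of lowest weight $\omega$ is therefore one monomial in $(\xi,\eta)$, multiplied by a nonzero homogeneous polynomial in $(\kappa,\epsilon)$.

Now $\kappa/\epsilon=s$ tends to infinity and is $O(t^2)$. So this part has modulus $|\epsilon|^{\omega+o(1)}$, while the rest of the series is $O(|\epsilon|^{\omega'})$ with $\omega'>\omega$. Thus $\mathcal R\ne0$ far along the sequence. This contradiction proves the claim made at the start of Sect. 4.

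*Proof of Theorem 1.* By Lemma 1, the repellers for which $F_0\cdots F_{n_0}$ has no multiple zero in $|k|\le n_0$ form an open set. Given any repeller, choose the $c_j$ in general position, perturb the $h_j$ slightly to obtain (H1) and (H2), and take a nonexceptional $\epsilon$ close to one. This shows that each of these open sets is dense. Their intersection is dense by Baire's theorem, and Lemma 1 supplies infinitely many zeros. ∎

## 5 Which Zeta Functions Are Entire?

*Proof of Theorem 2.* Parts (a) and (b) follow from (1) and Theorem 1.

For (c), recall that $|\Lambda_p|\ge e^{cL_p}$ for some $c>0$, and that the number of cycles grows at most exponentially with length. Hence

$$Z[\Omega]=F_0^{a_0}\cdots F_{n_0}^{a_{n_0}}\,e^{E(k)},$$

where $E$ is the cycle sum of a weight that is $O(x^{n_0+1})$. This sum is holomorphic for ${\rm Im}\,k>C-cn_0$.

Since $n_0$ is arbitrary, the logarithmic derivative of $Z[\Omega]$ is meromorphic in the plane. By Theorem 1 it has a simple pole of residue $a_n$ at each zero of $F_n$, and no other poles. Every $F_n$ has zeros, and the assertions follow. ∎

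### 5.1 The Status of the Extraneous Eigenvalues

To retain the leading semiclassical amplitude one needs $\Omega(0)=1$, that is, $a_0=1$. By Theorem 2(c), every such meromorphic zeta function of a generic repeller vanishes at *all* zeros of $Z_{\rm qc}$, and every such entire one is divisible by $Z_{\rm qc}$. Any zero of $Z_{\rm qc}$ that is extraneous to quantum mechanics is thus already a zero of $Z_{\rm sc}$. It is hidden below the poles, where the cycle expansion of $Z_{\rm sc}$ diverges, and no change of stability weight removes it.

The inclusion asserted by CVW holds above the first zero of $F_3$ and fails at every zero of $F_3$. The missing factor has a natural origin. The curvature map of a cycle has two fixed points, and the weight of $F_3$ is, up to sign, the contribution of the one that CVW discard.

As a further example, the dynamical zeta function is $Z[1]=F_0F_3^2/(F_1^2F_4)$. It has a double pole at every zero of $F_1$. Eckhardt and Russberg observed the leading double pole numerically for three disks.

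## Summary and Conclusions

For a generic analytic planar repeller, $Z_*$ is the entire Fredholm determinant of a multiplicative evolution operator, and its zeros are exactly those of the semiclassical zeta function. The same argument identifies all semiclassical poles, and shows that the quasiclassical determinant divides every entire zeta function $Z[\Omega]$ with the correct leading amplitude.

Some hypothesis on the shapes is needed for Theorem 1, since a threefold dihedral symmetry forces double zeros. We do not decide the cancellations for any particular repeller, including the symmetric three-disk system. Nor do we decide which semiclassical zeros approximate quantum resonances. Our results show that a filter for those zeros must use more than a weight depending on the linear stability of each orbit.

## Appendix A: Calculation of the Trace

We use the following residue formula (Ruelle 1976). A holomorphic map $\Psi$ of a closed polydisc into its interior has a unique fixed point, which is attracting. For holomorphic $H$, the integral of $H\prod dz_i/[2\pi i(z_i-\Psi_i)]$ over the distinguished boundary equals $H/\det(1-\Psi')$ at that point.

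Summing the geometric series in the trace of a product of matrices (5) gives such an integral, with $H=\prod f_2\Xi$. The map $\Psi$ replaces $v_i,u_{i+1},m_{i+1}$ by $f,g,m'$ evaluated at $(u_i,v_{i+1},m_i)$. Its fixed point is the periodic orbit together with an attracting invariant slope, which is the unstable one. Hence $\prod\chi=\Lambda^{-1}$.

The matrix $1-\Psi'$ is block triangular, and its $m$-block has determinant $1-\Lambda^{-2}$. In the $(u,v)$-block, solve each linearized pair of equations for $(du_{i+1},dv_{i+1})$. This shows that its determinant is $\pm\det(1-J)\prod f_2$, where $J$ is the monodromy matrix and the sign depends only on the length of the path. The case $f_1=g_2=0$ fixes the sign as minus. Since $-\det(1-J)=\Lambda(1-\Lambda^{-1})^2$, we obtain (6).

## Appendix B: Splitting of the Levels

### B.1 Reduction to a Model

Each of the countably many conditions in Lemma 2 follows from the nonvanishing of a minor or a discriminant. These are real-analytic functions of finitely many derivatives of the $h_j$ at the angles $\psi$, on the convex domain where $h_j+h_j''>0$ at those angles. Trigonometric polynomials allow these derivatives to be prescribed independently. By Baire's theorem, it suffices to satisfy each condition separately for one choice of derivatives.

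At each angle choose a real polynomial $\Phi$ with $\Phi''(0)>0$, and match derivatives so that $2\cos\phi\;h_j(\psi+\beta x/2)=\Phi(x)$. A bounce and its time reverse have the same $\Phi$, and there is no other constraint.

As $\beta\to0$ we have $W(\beta u,\beta v)\to\Phi(u+v)$. Rescale $u,v$ by $\beta$ and $m$ by $\beta^2$ in (7). Then $\beta^{1+\ell(\alpha)+\ell(\alpha')}A_{\alpha\alpha'}(\kappa,0)$ tends to the expression (7) with $f=g=\Phi'(u+v)$ and $\sigma=u\Phi'-\Phi$. This rescaling does not affect our conditions.

Let $T[S]$ denote the matrix (5) with $f=S_1$, $g=S_2$ and $\Xi=\chi^{n-1/2}$. At $\kappa=0$ the limiting block is $T[\Phi(u+v)]$. For (H2) we may also add $-\kappa^{-1}\log w$ to $\Phi$ and let $\kappa\to0$ after $\beta\to0$. This gives the blocks

$$w_{ee'}\,T[\Phi_{ee'}(u+v)],\tag{14}$$

with arbitrary positive weights that are symmetric under time reversal. The conditions are open, so it suffices to verify them in these models.

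We regard the basis $u^av^{-b-1}m^c$ as spanning the Laurent polynomials in $v$ modulo polynomials in $v$. Put $\bar n=n-\frac12$. Differentiating (4) gives $T[uv+\delta H]=1+\delta\hat H+O(\delta^2)$, where

$$\hat H=H_v\partial_u-H_u\partial_v+H_{vv}\partial_m+H_{uv}(2m\partial_m+\bar n)+H_{uu}(m^2\partial_m+\bar nm).$$

The operator belonging to $H=u^iv^j$ raises the level by $i-j$, and raises $a-b$ by $i+j-2$. For $H=u,\ v,\ u^2/2,\ v^2/2,\ uv$ we obtain, respectively,

$$P_+=-\partial_v,\quad P_-=\partial_u,\quad K_+=-u\partial_v+m^2\partial_m+\bar nm,\quad K_-=v\partial_u+\partial_m,\quad K_0=\ell+\tfrac12 .$$

Direct computation gives $[K_-,\hat H]=\widehat{vH_u}$ and $[K_+,\hat H]=-\widehat{uH_v}$. In particular $[K_-,K_+]=K_0$. We also have $T[cuv]=c^{K_0}$ and

$$T\big[a_1u+\tfrac12a_2u^2+S+b_1v+\tfrac12b_2v^2\big]=e^{a_1P_++a_2K_+}\,T[S]\,e^{b_1P_-+b_2K_-}.\tag{15}$$

Indeed, in (4) the $b$-terms replace $\varphi$ by $\varphi(u+b_1+b_2v,v,m+b_2)$. The $a$-terms evaluate the result at $(u,\,v-a_1-a_2u,\,m/(1-a_2m))$ and multiply it by $(1-a_2m)^{-\bar n}$.

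The outer factors in (15) are unipotent and triangular in the level. If they are common to all bounces, they can be removed without changing (11).

*Proof of (H1).* Take $\Phi=x^2/2$ for the backscattering bounces $(i,j)\to(j,i)$, and $\Phi=cx^2/2$ for all others. The latter blocks are $e^{cK_+}c^{K_0}e^{cK_-}$ and vanish as $c\to0$. The former are $e^{K_+}e^{K_-}$, all of whose truncations have determinant one. Thus $\det A_{\mathbf l}\to\pm1$. ∎

### B.2 An Operator with Simple Spectrum

Let $B_j$ be the operator belonging to $H=(uv)^j$, and put $P=P_+P_-$. Let $\mathcal H_l$ be the level-$l$ space of a single flight, with all $n\le n_0$ included.

**Lemma 4.** *There are real numbers $\gamma_2,\dots,\gamma_{l+1}$ and $\tau>0$ such that*

$$Y=K_+K_-+\tau\Big(P+\sum\gamma_jB_j\Big)$$

*has simple spectrum on $\mathcal H_l$.*

*Proof.* Fix $n$ for the moment. The kernel $\mathcal P_d$ of $K_-$ in degree $a+b+2c=d$ has the basis

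$$\varphi_i=e^{-mv\partial_u}\,u^{d-i}v^{-i-1},\qquad0\le i\le d .$$

On it $K_0$ equals $\omega=d+n+\frac12$, and $K_-K_+^r\varphi=\nu_rK_+^{r-1}\varphi$ with $\nu_r=r(\omega+r-1)$. These numbers are positive for $r\ge1$.

At level $l=n+d+2r$ we have $\nu_r=r(l-r-\frac12)$. This is independent of $n$, and takes different values for different integers $r$. Counting dimensions, we find that $K_+K_-$ is diagonalizable on $\mathcal H_l$, with eigenspaces

$$\bigoplus_nK_+^r\,\mathcal P_{l-n-2r}.$$

The summands of one eigenspace have pairwise different dimensions. By first-order perturbation theory in $\tau$, it suffices to make the compression of $P+\sum\gamma_jB_j$ to each eigenspace have simple spectrum.

For a level-preserving operator $V$, write its compression to $K_+^r\mathcal P_d$ as an endomorphism $V^{(r)}$ of $\mathcal P_d$. The commutators above give $[K_-,[K_+,V]]=-j(j+1)V$ for $V=B_j$. The same holds for $V=P$, with $j=1$. Compressing this identity gives

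$$\nu_{r+1}\big(V^{(r+1)}-V^{(r)}\big)=\nu_r\big(V^{(r)}-V^{(r-1)}\big)+j(j+1)V^{(r)} .$$

By induction, $V^{(r)}$ is a positive multiple of $V^{(0)}$. This is a form of the Wigner–Eckart theorem.

It remains to compute two compressions at $r=0$. For $\varphi\in\mathcal P_d$ we have $K_-P\varphi=\partial_u^2\varphi\in\mathcal P_{d-2}$. Hence $P^{(0)}\varphi=P\varphi-K_+\partial_u^2\varphi/(\omega-2)$. Evaluation at $m=0$ gives

$$P^{(0)}\varphi_i=(d-i)(i+1)\,\frac{i+n-\frac12}{d+n-\frac32}\;\varphi_{i+1},$$

and the coefficient is nonzero for $i<d$. Next, $\varphi_d=v^{-d-1}$ and $\varphi_0=u^dv^{-1}$, and the formula for $\hat H$ gives

$$B_{d+1}\varphi_d=(d+1)^2\,(n+\tfrac12)\,\varphi_0\ne0 .$$

Since $B_{d+1}$ raises $a-b$ by $2d$, its compression kills the other $\varphi_i$. Its compression to any summand with smaller $d$ vanishes.

For $d\ge1$, take $\gamma_{d+1}=1$ and all other $\gamma_j=0$. The summand of dimension $d+1$ then has characteristic polynomial $\mu^{d+1}-c$ with $c\ne0$, while every smaller summand is nilpotent. So the discriminant of each summand, and the resultant of any two summands of an eigenspace, are nonzero polynomials in the $\gamma_j$. Choose real $\gamma_j$ at which none of them vanishes. ∎

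### B.3 Proof of (H2)

Use the model (14), with all $\xi_e=1$ and all $\Phi$ close to $x^2/2$. Remove the common factors $e^{K_\pm}$. The roots of (11) are then the eigenvalues of the Schur complement

$$\Sigma=A_{ll}-A_{l<}A_{<<}^{-1}A_{<l},$$

where the subscript $<$ stands for the levels below $l$. When all $\Phi=x^2/2$, the matrix $A$ is $w\otimes1$, and so is $\Sigma$.

The weights at obstacle $j$ form a symmetric matrix $w^{(j)}$ of size $N-1\ge2$. Take its diagonal entries to be $w^{(j)}_{ii}=w^{(i)}_{jj}=\varpi_{ij}$, positive and distinct for distinct bonds. Take its other entries positive and small. Then $w$ has simple eigenvalues close to the numbers $\pm\varpi_{ij}$. Near this base point the spectrum of $\Sigma$ consists of clusters, one for each eigenvalue of $w$. The discriminant of each cluster is analytic in the coefficients of the polynomials $\Phi$, so it suffices to split one cluster at a time.

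Consider a cluster near $\pm\varpi_{ij}$, and let $\Pi$ be the corresponding spectral projector of $w$. Let $E$ be the matrix that retains only the entry of $w$ for the bounce $(i,j)\to(j,i)$. When the off-diagonal weights vanish, ${\rm tr}(\Pi E)=\pm\varpi_{ij}/2$, so this trace is nonzero when they are small. Moreover

$$Ew^{-1}E=\theta E,\qquad\theta=w^{(j)}_{ii}\,\big[(w^{(j)})^{-1}\big]_{ii}>1 .$$

The inequality holds because $w^{(j)}$ is positive definite and has a nonzero off-diagonal entry in row $i$. This is where $N\ge3$ is needed.

The chosen bounce is its own time reverse, so we may perturb it alone. With $\tau$ and the $\gamma_q$ from Lemma 4, take

$$\Phi(x)=\tfrac12(1+\delta)x^2+\delta\sqrt\tau\,x+\delta^2\Phi_1(x),\qquad\Phi_1(x)=(1-\theta)\,\tau\sum_{q}\gamma_q\binom{2q}{q}^{-1}x^{2q}.$$

Put $X_\pm=K_\pm+\sqrt\tau P_\pm$. By (15), the block of this bounce is its weight multiplied by

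$$e^{\delta X_+}(1+\delta)^{K_0}e^{\delta X_-}+\delta^2\,\widehat{\Phi_1(u+v)}+O(\delta^3).$$

The level-preserving part of $X_+X_-$ is $K_+K_-+\tau P$. It enters $A_{ll}$ with coefficient $\delta^2E$, and enters the subtracted term of $\Sigma$ with coefficient $\delta^2Ew^{-1}E$. The level-preserving part of $\widehat{(u+v)^{2q}}$ is $\binom{2q}qB_q$. Therefore

$$\Sigma=\Big(w+\big[(1+\delta)^{l+1/2}-1\big]E\Big)\otimes1+\delta^2(1-\theta)\,E\otimes Y+O(\delta^3).$$

The first term shifts the whole cluster to a common value $\mu(\delta)$. The eigenvalues in the cluster are thus

$$\mu(\delta)+\delta^2(1-\theta)\,{\rm tr}(\Pi E)\,y+o(\delta^2),$$

where $y$ runs through the spectrum of $Y$. By Lemma 4 they are distinct for small $\delta\ne0$. This proves (H2) and completes the proof of Lemma 2. ∎
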